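\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm, dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Law}{Law}

\title{Medians of uniform points and the Legendre law\\ of an inhomogeneous Kac process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Duong, Auffenberg and Steidl, which expresses the law of the Kac process with switching rate $k/(1+u)$, $k\in\N$, by two Dirac masses and two Legendre polynomials. We show that the position at time $u$ is distributed as a median of $2k$ independent uniform points, clipped to $[-u,u]$. The formula is then the density of an order statistic. The proof needs no differential equation and no integral transform. It also gives the joint law of position and direction, and hence the velocity field used in the Ornstein--Uhlenbeck--Kac generative model.
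\end{abstract}

\section{Introduction}

A Kac process describes a particle on the line which travels at constant speed and turns around at the points of a Poisson process \cite{Kac}. Taking it as the noise in a Langevin equation gives the \emph{Ornstein--Uhlenbeck--Kac} (OU-K) process \cite{Rat21,Rat22}, on which Duong, Auffenberg and Steidl \cite{DAS} recently built a generative model. Their model rests on an explicit formula \cite[Theorem 3.11]{DAS} for the unit-speed Kac process $(Z_u)_u$ with switching rate $k/(1+u)$, $k\in\N$. It says that $Z_u$ has atoms at $\pm u$ and, between them, a polynomial density given by the derivatives of the Legendre polynomials $L_k$ and $L_{k-1}$.

The proof in \cite{DAS}, which is the only one we know of, is analytic. The extended generator of a piecewise deterministic Markov process gives a system of forward equations. This system is converted into an Euler--Poisson--Darboux equation in the sense of distributions. Riemann's representation formula is then applied to Dirac initial data, with a hypergeometric Riemann function taken from the literature.

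We replace these steps by one observation. Draw $k$ uniform points from $[-u,u+2]$ and $k$ uniform points from $[-u-2,u]$, all independent. Choose one of the two middle points by a fair coin, and clip it to $[-u,u]$. \emph{The result has the law of $Z_u$.} The reason is that removing one extremal point from the sample gives the same recursion as removing the last stretch from the Kac path. The Legendre polynomial appears because a fixed $x\in(-u,u)$ has exactly $k$ points on each side with probability
\[
\frac{1}{(1+u)^k}\,L_k\Big(\frac{(1+u)^2-x^2+1}{2(1+u)}\Big).
\]
Only basic properties of Poisson processes and Rodrigues' formula are used, and no result of \cite{DAS} is assumed.

The argument has several precursors. For a \emph{constant} switching rate, and conditionally on the number of switches, the Kac position is an order statistic of uniform points, see \cite{DOS} and \cite[Section 2]{CO}. Our recursion is a finite-time version of the stick-breaking equation of Sethuraman \cite{Set}, from whom we also take the strategy of identifying a law as the only solution of such an equation. Stick-breaking and beta limits for chains with switching probabilities of order $1/n$ are studied in \cite{DS,DLS}. Cutting an interval at an extreme of several uniform points is the step of Kennedy's nested interval scheme \cite{Ken}, whose limit is beta distributed; see also \cite{McK}. What we add is the use of two shifted intervals and of clipping, which gives the exact law at finite times. We have not met this representation elsewhere.

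\paragraph{Outline of the paper.}
Section \ref{sec:setting} fixes the setting. Section \ref{sec:law} proves the median representation and deduces the Legendre formula in Theorem \ref{thm:main}. Section \ref{sec:velocity} reads off the velocity field. Appendix \ref{sec:appendix} verifies the two textbook identities for Legendre polynomials that we use.

\section{Kac process and Legendre polynomials}\label{sec:setting}

\textbf{The inhomogeneous Kac process} with parameter $k\in\N=\{1,2,\dots\}$ is
\begin{equation}\label{eq:Z}
Z_u\coloneqq\int_0^u D_s\d s,\qquad D_s\coloneqq B\,(-1)^{N_s},
\end{equation}
where $(N_s)_s$ is a Poisson process with rate $k/(1+s)$, and $B$ is an independent fair sign. We call $D_s$ the \emph{direction} and write $p_u\coloneqq\Law(Z_u)$.
\\[1ex]
\textbf{The Legendre polynomials} are defined by Rodrigues' formula $L_k(z)=\frac{1}{2^kk!}\frac{\mathrm d^k}{\mathrm dz^k}(z^2-1)^k$. They satisfy
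\begin{align}
L_k(z)&=2^{-k}\sum_{j=0}^k\binom kj^2(z-1)^j(z+1)^{k-j},\label{eq:sum}\\
L_{k-1}'(z)&=zL_k'(z)-kL_k(z),\label{eq:rec}
\end{align}
see \cite[Chapter IV]{Sze} or Appendix \ref{sec:appendix}.

\paragraph{Definitions and notational conventions.}
For $u\ge0$, a \emph{$u$-sample} consists of independent points $X_1,\dots,X_{2k}$ with
\[
X_i\sim{\rm Unif}([-u,u+2])\quad\text{for } i\le k,\qquad
X_i\sim{\rm Unif}([-u-2,u])\quad\text{for } i>k.
\]
Its order statistics are $X_{(1)}<\dots<X_{(2k)}$; ties have probability zero. With the clipping map $\Pi_u(x)\coloneqq\max\{-u,\min\{x,u\}\}$, we define the two \emph{clipped medians} and their averaged law by
\[
M_u^-\coloneqq\Pi_u(X_{(k)}),\qquad M_u^+\coloneqq\Pi_u(X_{(k+1)}),\qquad
m_u\coloneqq\tfrac12\Law(M_u^-)+\tfrac12\Law(M_u^+).
\]

\section{Law of the inhomogeneous Kac process}\label{sec:law}

In Subsection \ref{subsec:median} we prove that $p_u=m_u$, and in Subsection \ref{subsec:formula} we compute $m_u$.

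\subsection{Kac process and clipped medians}\label{subsec:median}

Let $S_u$ be a random variable in $[0,u]$ with
\begin{equation}\label{eq:S}
\P(S_u\le s)=\Big(\frac{1+s}{1+u}\Big)^{2k},\qquad 0\le s\le u.
\end{equation}
It has an atom of mass $(1+u)^{-2k}$ at $0$. For a measurable family $q=(q_s)_{s\ge0}$ of probability measures on $\R$, put
\[
R_u^\pm q\coloneqq\Law\big(W\pm(u-S_u)\big),\qquad\text{where } \Law(W\mid S_u=s)=q_s.
\]

\begin{lemma}[Recursion for the Kac process]\label{lem:kac}
The direction $D_u$ is a fair sign, and
\[
\Law(Z_u\mid D_u=\pm1)=R_u^\pm p.
\]
\end{lemma}

\begin{proof}
Start in direction $B$, and replace the direction by a new independent fair sign at each point of a Poisson process with rate $2k/(1+s)$. The points cause reversals independently with probability $\frac12$. By thinning, this constructs the process \eqref{eq:Z}.

Let $S$ be the last point in $(0,u]$, with $S=0$ if there is none. Then $\P(S\le s)=\exp(-\int_s^u\frac{2k}{1+t}\d t)$, which is \eqref{eq:S}. Seen backwards from $u$, the point $S$ is the first one. Hence, given $S=s$, the points in $(0,s)$ still form a Poisson process with the same rate, and $Z_S$ has law $p_s$. The sign $D_u$ is drawn at time $S$, independently of $(S,Z_S)$, and $Z_u=Z_S+D_u\,(u-S)$.
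\end{proof}

The clipped medians satisfy the same recursion. To see this, we shorten all intervals from the left until one of them reaches its point, and then remove that point.

\begin{lemma}[Recursion for the clipped medians]\label{lem:median}
For all $u\ge0$, we have $\Law(M_u^\pm)=R_u^\pm m$.
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ exchanges the two intervals. Thus $M_u^-\overset{d}{=}-M_u^+$, every $m_s$ is symmetric, and it suffices to treat $M_u^+$. Write the $u$-sample as
\[
X_i=u-2V_i-b_i,\qquad V_1,\dots,V_{2k}\ \text{ independent and uniform on } [-1,u],
\]
where $b_i=0$ for $i\le k$ and $b_i=2$ for $i>k$. Let $T=V_\nu$ be the largest of the $V_i$. Then $\max\{T,0\}$ has the law \eqref{eq:S}. The translated points
\[
X_i'\coloneqq X_i-(u-T)=T-2V_i-b_i
\]
satisfy $X_\nu'\le-T$, and $X_i'\ge-T$ for all $i\le k$. In particular $X'_{(k+1)}\ge-T$. Similarly $X_{(k+1)}\ge-u$, so that
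\[
M_u^+=\min\{X_{(k+1)},u\}=u-T+\min\{X'_{(k+1)},T\}.
\]
If $T\le0$, this gives $M_u^+=u$, as required by $m_0=\delta_0$.

If $T>0$, the last minimum equals $\Pi_T(X'_{(k+1)})$, the $(k+1)$-th smallest of the numbers $\Pi_T(X_i')$. None of these is smaller than $\Pi_T(X_\nu')=-T$. Removing that number, we get
\begin{equation}\label{eq:remove}
M_u^+=u-T+\Pi_T\big(\text{the $k$-th smallest of the } X_i',\ i\ne\nu\big).
\end{equation}
Now condition on $T=s>0$. The index $\nu$ is uniform, and given $\nu$, the other $V_i$ are independent and uniform on $[-1,s]$. Hence $(X_i')_{i\ne\nu}$ is distributed as an $s$-sample from which one point, chosen uniformly and independently, has been removed. Given the full $s$-sample, the removed point lies in its lower half with probability $\frac12$. In this case the $k$-th smallest remaining point is the $(k+1)$-th smallest of the full sample, and otherwise it is the $k$-th smallest. So the last term in \eqref{eq:remove} has conditional law $m_s$.
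\end{proof}

\begin{proposition}[Representation of the Kac law via medians]\label{prop:median}
For all $u\ge0$, we have $p_u=m_u$ and $\Law(Z_u\mid D_u=\pm1)=\Law(M_u^\pm)$.
\end{proposition}

\begin{proof}
By the two lemmas, both $p$ and $m$ solve $q_u=\frac12(R_u^+q+R_u^-q)$ with $q_0=\delta_0$. Fix $U>0$, and let $d\le1$ be the supremum of $|p_u(A)-m_u(A)|$ over all $u\le U$ and all Borel sets $A$. In the difference of the two recursions, the event $S_u=0$ contributes nothing. Therefore
\[
d\le\sup_{u\le U}\P(S_u>0)\,d=\big(1-(1+U)^{-2k}\big)\,d,
\]
and $d=0$. Thus $p=m$, and the second claim is $R_u^\pm p=R_u^\pm m$.
\end{proof}

\subsection{Explicit formula via Legendre polynomials}\label{subsec:formula}

The smallest case can be read off directly.

\begin{example}
For $k=1$, we choose one of two points at random and clip it. Each point has density $\frac1{2(1+u)}$ on $(-u,u)$, and falls outside with probability $\frac1{1+u}$, one to the right and one to the left. So $Z_u$ has this constant density and an atom of mass $\frac1{2(1+u)}$ at each of $\pm u$.
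\end{example}

For general $k$, we obtain the result of \cite[Theorem 3.11]{DAS}.

\begin{theorem}[Legendre formula for the Kac law]\label{thm:main}
Let $k\in\N$, and let $(Z_u)_{u\ge0}$ be the Kac process \eqref{eq:Z} with speed $1$ and switching rate $k/(1+u)$. Put $\tau\coloneqq1+u$ and $z\coloneqq\frac{\tau^2-x^2+1}{2\tau}$. Then
\begin{equation}\label{eq:law}
\Law(Z_u)=\frac{1}{2\tau^k}\big(\delta_u+\delta_{-u}\big)+P^{(k)}(u,x)\,\mathds 1_{\{|x|<u\}}\d x,
\end{equation}
where
\begin{equation}\label{eq:density}
P^{(k)}(u,x)=\frac1{2\tau^k}\Big(L_k'(z)-\frac1\tau L_{k-1}'(z)\Big)
\end{equation}
is a polynomial of degree $2k-2$ in $x$.
\end{theorem}

\begin{proof}
The bracket in \eqref{eq:density} has degree $k-1$ in $z$, hence degree $2k-2$ in $x$. For $u=0$, both sides of \eqref{eq:law} equal $\delta_0$. Let $u>0$. By Proposition \ref{prop:median}, we have to compute $m_u$.
\\[1ex]
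1. \emph{The atoms.} Almost surely $M_u^-<u$, while $M_u^+=u$ exactly when $X_1,\dots,X_k$ all lie in $[u,u+2]$. This has probability $\tau^{-k}$. Hence $m_u(\{u\})=\frac1{2\tau^k}$, and the same holds at $-u$ by symmetry.
\\[1ex]
2. \emph{The density.} A point $x\in(-u,u)$ cuts the interval of $X_i$, which has length $2\tau$, into a left and a right part of lengths
\[
(l_i,r_i)=(u+x,\;u+2-x)\quad\text{for } i\le k,\qquad
(l_i,r_i)=(u+2+x,\;u-x)\quad\text{for } i>k.
\]
The configurations with $k$ points on each side of $x$ have volume
\[
Q\coloneqq\sum_{\substack{A\subset\{1,\dots,2k\}\\|A|=k}}\ \prod_{i\in A}l_i\prod_{i\notin A}r_i .
\]
We group the sets $A$ by $j=|A\cap\{1,\dots,k\}|$. Since $u^2-x^2=2\tau(z-1)$ and $(u+2)^2-x^2=2\tau(z+1)$, formula \eqref{eq:sum} gives
\begin{equation}\label{eq:Q}
Q=\sum_{j=0}^k\binom kj^2(u^2-x^2)^j\big((u+2)^2-x^2\big)^{k-j}=(4\tau)^kL_k(z).
\end{equation}
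Let $f^-$ and $f^+$ be the densities of $X_{(k)}$ and $X_{(k+1)}$ at $x$. To have $X_{(k)}=x$, one point $X_h$ must lie at $x$, with $k-1$ points on its left and $k$ on its right. This corresponds to omitting one factor $l_h$ from a term of $Q$. Likewise, $X_{(k+1)}=x$ corresponds to omitting one factor $r_h$. Viewing $Q$ as a polynomial in the $l_i$ and $r_i$, we thus have
\begin{equation}\label{eq:f}
f^-=\frac1{(2\tau)^{2k}}\sum_{h=1}^{2k}\frac{\partial Q}{\partial l_h},\qquad
f^+=\frac1{(2\tau)^{2k}}\sum_{h=1}^{2k}\frac{\partial Q}{\partial r_h}.
\end{equation}
As $\partial_ul_h=\partial_ur_h=1$, the two sums add up to $\partial_uQ$. Using \eqref{eq:Q} and $\partial_uz=1-z/\tau$, we find that $m_u$ has on $(-u,u)$ the density
\begin{equation}\label{eq:final}
\frac{f^-+f^+}2=\frac{\partial_uQ}{2(2\tau)^{2k}}
=\frac{kL_k(z)+(\tau-z)L_k'(z)}{2\tau^{k+1}}
\overset{\eqref{eq:rec}}{=}\frac{\tau L_k'(z)-L_{k-1}'(z)}{2\tau^{k+1}}.
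\end{equation}
This is \eqref{eq:density}.
\end{proof}

\begin{remark}
The proof explains the role of the assumption $k\in\N$: the number $2k$ is a sample size, and order statistics of uniform points have piecewise polynomial densities. For non-integer $k$, which Theorem \ref{thm:main} does not cover, Riemann's method gives a hypergeometric expression {\rm\cite[Remark 3.13]{DAS}}. The median argument does not apply there.
\end{remark}

\begin{remark}
Proposition \ref{prop:median} samples $Z_u$ exactly from $2k$ uniform numbers and one coin, whatever the value of $u$. By the time change in {\rm\cite[Proposition 3.5]{DAS}}, the noise term of an OU-K process with speed $c$, mean-reversion rate $\theta$ and switching intensity $a=k\theta$ is $\frac c\theta Z_u/\tau$, where $\tau=e^{\theta t}$. The points $X_i/\tau$ are uniform on $[-1,1]\pm e^{-\theta t}$. So as $t\to\infty$, the law of $Z_u/\tau$ tends to that of the median of $2k-1$ uniform points on $[-1,1]$. Up to scaling, this is the stationary ${\rm Beta}(k,k)$ law of {\rm\cite{Rat22}}.
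\end{remark}

\section{Velocity field of the inhomogeneous Kac process}\label{sec:velocity}

Proposition \ref{prop:median} also records the direction. We therefore recover \cite[Theorem 4.2]{DAS}, together with the pointwise bound on the velocity, by differentiating $Q$ in $x$.

\begin{corollary}[Kac velocity field]
For $u>0$, define $v(u,\pm u)\coloneqq\pm1$ and
\[
v(u,x)\coloneqq\frac{x\,L_k'(z)}{\tau L_k'(z)-L_{k-1}'(z)},\qquad |x|<u.
\]
Then $v(u,Z_u)=\E[D_u\mid Z_u]$ and $|v|\le1$. Moreover, $\partial_up+\partial_x(vp)=0$ holds in the sense of distributions on $(0,\infty)\times\R$.
\end{corollary}

\begin{proof}
If $Z_u=\pm u$, then $D_u=\pm1$ almost surely. Let $|x|<u$. By \eqref{eq:f}, we have $f^\pm>0$ and $(2\tau)^{2k}(f^--f^+)=\partial_xQ$, because $\partial_xl_h=1=-\partial_xr_h$. Proposition \ref{prop:median}, \eqref{eq:Q}, \eqref{eq:final} and $\partial_xz=-x/\tau$ now give
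\[
\E[D_u\mid Z_u=x]=\frac{f^+-f^-}{f^++f^-}=-\frac{\partial_xQ}{\partial_uQ}=v(u,x),
\]
and this quotient lies in $(-1,1)$. Finally, for $\varphi\in C_c^\infty((0,\infty)\times\R)$, the chain rule along a path yields
\[
\int_0^\infty\big(\partial_u\varphi(u,Z_u)+D_u\,\partial_x\varphi(u,Z_u)\big)\d u=0 .
\]
Taking expectations and conditioning on $Z_u$ replaces $D_u$ by $v(u,Z_u)$, which proves the continuity equation.
\end{proof}

\appendix
\section{Additional Proofs}\label{sec:appendix}

\begin{proof}[Proof of \eqref{eq:sum} and \eqref{eq:rec}]
Let $w\coloneqq(z-1)^k(z+1)^k$, so that $w^{(k)}=2^kk!\,L_k$. Leibniz' rule gives
\[
w^{(k)}=\sum_{j=0}^k\binom kj\,\frac{k!}{j!}(z-1)^j\,\frac{k!}{(k-j)!}(z+1)^{k-j},
\]
which is \eqref{eq:sum}. Differentiating the identity $zw'-2kw=2k(z^2-1)^{k-1}$ exactly $k$ times gives $zw^{(k+1)}-kw^{(k)}=2^kk!\,L_{k-1}'$, which is \eqref{eq:rec}.
\end{proof}

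\end{document}
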